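# On the Robust Non-Existence of Stable Sets in Cooperative Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lucas showed that a cooperative game may have no von Neumann–Morgenstern stable set. His proof depends on exact equalities between the worths of coalitions, which leaves open whether almost every game has a stable set. We show that this weaker statement is also false. For every $n\ge1042$, there is a non-empty open set of $n$-player market games without stable sets. There is also such an open set of superadditive games with empty cores. We first construct a game in which only four coalitions are allowed to block, and which fails to have a stable set with room to spare. We then embed it in an ordinary game, where every coalition may block, and show that the failure survives all small perturbations. The result extends to constant sum partition form games under pessimistic anticipation.

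**Keywords:** Stable set, Core, Restricted blocking, Market game, Partition form game

## 1 Introduction

Agents who gain from cooperation must agree on how to divide the gain, and any proposed division may be challenged by a coalition that can do better alone. The core consists of the divisions that face no such challenge, and it is often empty. Von Neumann and Morgenstern [17] asked for less. Their *stable set* is a collection of divisions that do not block one another and that together block everything else. Whether every game has one remained open for over twenty years, until Lucas [8, 9] found a ten-player game that has none.

Lucas's game is finely tuned. For instance, it has five disjoint pairs whose worths add up to exactly the worth of the grand coalition, and the proof uses further exact ties. Worths are never known exactly in applications, so a natural question remains: *does almost every game have a stable set?* A positive answer would make non-existence a boundary phenomenon, removable by an arbitrarily small change of the data. We have found no answer in the literature. This paper gives a negative one.

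Our construction resembles an idea in Singhal's thesis [15, Chapter 4], in work with Kavitha and Nair. They study a game in which every configuration is blocked if all coalitions may object, and they obtain stable outcomes by *restricting the candidate blocking coalitions*. They also protect an allocation by paying one agent so much that no coalition containing it can offer more [15, Theorem 4.4(ii)]. We use similar devices for the opposite purpose. We choose a short list of blocking coalitions that forces an odd cycle, and then build a game in which the other coalitions cannot interfere with that cycle.

### Our contributions

(i) We construct a restricted blocking game, with five variables and four candidate coalitions, that has no stable set (Theorem 3). The obstruction consists of three separated sets of outcomes that block one another cyclically.

(ii) We embed this game in an ordinary transferable utility game (Lemma 4), and show that the obstruction survives independent perturbations of all the worths (Theorem 5).

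(iii) We obtain open sets of games without stable sets, both among market games and among superadditive games with empty cores (Theorem 6). Thus existence is not generic, in either the topological or the measure-theoretic sense.

(iv) We derive the same conclusion for constant sum partition form games (Corollary 7).

### Related literature

*Existence of stable sets:* A survey can be found in [11]. All games with at most four players have stable sets [2]. So do all convex games [13], and hence existence holds on a set of positive measure. On the negative side, Shapley and Shubik [14] turned Lucas's example into a market game. Lucas and Rabie [12] found games with 14 or more players that have neither a stable set nor a core. These are the closest results to ours, and they do not give a set of positive measure. Later work studies when the core is itself stable (see [7]), farsighted blocking in Lucas's game [3], matching markets [5], and abstract dominance relations [1].

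*Partition form games:* Stable sets under pessimistic anticipation go back to Thrall and Lucas [16], and an example without one appears in [10].

*Borrowed techniques:* From Lucas [9] we take the use of complementary pairs to confine attention to a cube, the use of two auxiliary variables so that each pair attains its full range in the core, and the three-cycle. Blocking by a suitably extended core point is the extendability argument of Kikuta and Shapley [6]. Replacing a blocking point by whichever point blocks it is in the spirit of Gillies's majorization [4]. The new ingredient is the design in Section 3, which gives the cycle strict margins.

## 2 Model and Preliminaries

A *game* on a finite set $N$ assigns a worth $w(S)$ to each coalition $S\subseteq N$, with $w(\emptyset)=0$. The $n$-player games form the space $\mathbb R^{2^n-1}$. We write $x(S)=\sum_{i\in S}x_i$. An *imputation* is a vector $x$ with $x(N)=w(N)$ and $x_i\ge w(\{i\})$ for all $i$.

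**General blocking:** *An imputation $y$ blocks an imputation $x$ via a non-empty coalition $S$ if $y_i>x_i$ for all $i\in S$ and $y(S)\le w(S)$.*

Observe that $x$ can be blocked via $S$ only if $x(S)<w(S)$. In particular, there is no blocking via $N$.

**Stable set:** *A set $V$ of imputations is stable if no member of $V$ blocks another, and every imputation outside $V$ is blocked by a member of $V$.*

The same definition applies to any set of outcomes with a blocking relation.

The *core* is the set of imputations with $x(S)\ge w(S)$ for all $S$. A game is *superadditive* if $w(S\cup T)\ge w(S)+w(T)$ for disjoint $S,T$. It is *totally balanced* if its restriction to every coalition has a non-empty core. Totally balanced games are superadditive and are closed under addition. We use two published facts.

**F.1** (Shapley and Shubik [14]) The totally balanced games are exactly the market games. For any game $\nu$, the following *cover* is totally balanced:

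$$\bar\nu(S)=\max\Big\{\sum_{\emptyset\ne T\subseteq S}\lambda_T\,\nu(T):\ \lambda\ge0,\ \sum_{T\ni i}\lambda_T=1\text{ for all } i\in S\Big\}.$$

**F.2** (Shapley [13]) A game is totally balanced if it is convex, i.e., if
$$w(S\cup\{i,j\})-w(S\cup\{i\})-w(S\cup\{j\})+w(S)\ge0$$
for all $S$ and all distinct $i,j\notin S$.

## 3 Stability under Restricted Blocking

### 3.1 The restricted game

An *outcome* is a point $u=(z_1,z_2,z_3,t_1,t_2)$ of $Q:=[0,1]^5$. Let $\tau:=t_1+t_2$. Throughout, the indices of $z$ are taken modulo 3, and $s\in\{1,2\}$.

There are four disjoint candidate coalitions, and each member is described by a linear form in $u$. The coalition $G$ has eight members,

$$g_{j,s}=100z_j-t_s\quad(j=1,2,3),\qquad h_s=7t_s-100(z_1+z_2+z_3).$$

For $j=1,2,3$, the coalition $E_j$ has four members,

$$q_{j,s}=-z_j-2z_{j+1}-z_{j+2}-t_s,\qquad r_{j,s}=4z_j+3z_{j+1}+5z_{j+2}+8t_s.$$

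Let $\sigma_T$ be the sum of the forms of coalition $T$. Then

$$\sigma_G=4\tau,\qquad \sigma_{E_j}=F_j:=6z_j+2z_{j+1}+8z_{j+2}+7\tau .$$

The worths are $b_G=4$ and $b_{E_j}=6.3$.

**Restricted blocking:** *An outcome $u$ blocks $u'$ via $T\in\{G,E_1,E_2,E_3\}$ if every form of $T$ is strictly larger at $u$ than at $u'$, and $\sigma_T(u)\le b_T$.*

We say that $u$ *weakly blocks* $u'$ if this holds with "strictly larger" replaced by "at least as large".

Let $a^j$ be the outcome with $z_j=1$ and all other coordinates zero, and define

$$Q^+:=\{\tau\ge1\},\qquad R:=Q^+\cup\{\max_j z_j>0.99\},\qquad I_j:=\{z_j\ge0.99,\ F_j\le6.3\},$$

all as subsets of $Q$. On $Q^+$ we have $\sigma_T\ge b_T$ for all four coalitions, so no point of $Q^+$ is blocked. At $a^j$ we have $\tau=0$, $F_{j-1}=2$, $F_j=6$ and $F_{j+1}=8$. Hence

$$\sigma_T(a^j)<b_T\quad\text{if and only if}\quad T\in\{G,E_{j-1},E_j\}.\tag{1}$$

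### 3.2 The cycle

The proofs for this section are in Appendix A.

**Lemma 1.** *Every outcome outside $R$ is blocked via $G$ by a point of $Q^+$.*

**Lemma 2 [Three separated sets].** *For each $j$, the following hold.*

(i) *Every form of $E_j$ is strictly larger at any point of $I_j$ than at any point of $I_{j+1}$.*

(ii) *If $u\in I_j$ and $\sigma_T(u)=b_T$, then $T=E_j$.*

(iii) *Suppose $u\in R$ weakly blocks $a^j$ via $T\in\{G,E_{j-1},E_j\}$. Then at least one of the following is true:*

- (a) *$u\in I_j$ and $F_j(u)<6.3$;*
- (b) *$T=E_i$ and $u\in I_i$, for some $i\in\{j-1,j\}$.*

**Theorem 3.** *The restricted game has no stable set.*

**Remarks:** (i) The coalition $G$ blocks the middle of each segment joining two of the points $a^j$, but not the endpoints. At $a^j$, the members $g_{j,1}$ and $g_{j,2}$ already receive their maximum. Thus $G$ separates three sets of outcomes, and $E_1,E_2,E_3$ make these sets block one another cyclically.

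(ii) Part (iii) of Lemma 2 concerns *weak* blocking, which is the relation that remains after taking limits. This is why the lemma is useful for perturbed games.

## 4 From Restricted to General Blocking

We now build an ordinary game that enforces the above restriction. We need only two properties of the twenty forms of Section 3:

- their coefficients are integers of absolute value at most 100;
- none of them involves both $t_1$ and $t_2$.

**Players:** Make a list of 520 linear forms, consisting of these twenty and 100 copies of each of the five coordinate functions. For each entry $\ell$, create a *complementary pair* of players, one with form $\ell$ and the other with form $-\ell$. Let $M$ be the resulting set of 1040 players. We regard $G,E_1,E_2,E_3$ as subsets of $M$ in the obvious way.

Write $\ell_p$ for the form of player $p$, and $\bar p$ for its partner. An outcome $u$ defines a payoff vector $\pi(u)\in\mathbb R^M_+$ by

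$$\pi_p(u):=\ell_p(u)-\min_Q\ell_p .$$

The sum $\pi_p(u)+\pi_{\bar p}(u)$ is a constant $\|\ell_p\|$, equal to the sum of the absolute values of the coefficients of $\ell_p$. Hence $\pi(u)(M)$ is also a constant, which we call $\Lambda$. The map $\pi$ is injective.

**Worths:** Define

$$\nu(S):=\begin{cases} b_S-\sum_{p\in S}\min_Q\ell_p & \text{if } S\in\{G,E_1,E_2,E_3\},\\[2pt] \min_{u\in Q}\pi(u)(S)&\text{otherwise.}\end{cases}$$

Then $\nu(\{p\})=0$ and $\nu(M)=\Lambda$. Further,

$$\begin{aligned}\pi(u)(T)-\nu(T)&=\sigma_T(u)-b_T&&\text{for the four candidates } T,\\ \pi(u)(S)-\nu(S)&\ge0&&\text{for all other } S.\end{aligned}\tag{2}$$

Thus only the four candidates can block a point of $\pi(Q)$, and $\pi(Q^+)$ lies in the core. The other coalitions serve to eliminate the payoff vectors outside $\pi(Q)$, as the next result shows (proof in Appendix B).

**Lemma 4 [Embedding].** *Let $x\in\mathbb R^M_+$ satisfy $x(M)\le\Lambda$ and $x\notin\pi(R)$. Then there exist $c\in\pi(Q^+)$ and a non-empty $S\subseteq M$ such that $c_p>x_p$ for all $p\in S$, and $c(S)\le\nu(S)$.*

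Let $\bar\nu\ge\nu$ be the cover of $\nu$, as in **F.1**. Summing the core inequalities with weights $\lambda_T$ gives

$$c(S)\ge\bar\nu(S)\quad\text{for all } c\in\pi(Q^+)\text{ and } S\subseteq M.\tag{3}$$

In particular, $\bar\nu(M)=\Lambda$. Also, $\bar\nu(\{p\})=0$ for every $p$.

## 5 Stability under Perturbations

The game $\bar\nu$ is still degenerate, as an arbitrarily small perturbation can empty its core. We therefore give the grand coalition a surplus $\eta$, and perturb on the smaller scale $\eta^2$. We also add a few players of negligible worth, which allows us to treat empty cores at the same time.

Fix $n\ge1042$, and let $N=M\cup\Omega$ with $|\Omega|=n-1040\ge2$. For $\eta>0$, let $\mathcal W(\eta)$ be the set of games $w$ on $N$ such that

$$|w(N)-\Lambda-\eta|\le\eta^2\qquad\text{and}\qquad|w(S)-\bar\nu(S\cap M)|\le\eta^2 .\tag{4}$$

The second condition is imposed for all $S\ne N$ except the coalitions $N\setminus\{\omega\}$ with $\omega\in\Omega$, whose worths are arbitrary.

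**Theorem 5 [Persistence].** *For all sufficiently small $\eta>0$, no game in $\mathcal W(\eta)$ has a stable set.*

The proof is in Appendix C. The surplus turns every weak inequality in the second line of (2) into a strict one, by a margin larger than the perturbation. As a result, the restriction on the blocking coalitions continues to operate in the perturbed games. Our main result follows by choosing suitable balls inside $\mathcal W(\eta)$ (proof in Appendix D).

**Theorem 6 [Robust non-existence].** *For every $n\ge1042$, there exist non-empty open sets $\mathcal O_1,\mathcal O_2\subset\mathbb R^{2^n-1}$ of games without stable sets, such that*

(i) *every game in $\mathcal O_1$ is totally balanced, i.e., is a market game;*

(ii) *every game in $\mathcal O_2$ is superadditive and has an empty core.*

**Remarks:** (i) The sets are open in the space of *all* games, so no equality between worths needs to be preserved. The games that have stable sets are therefore not dense.

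(ii) A game drawn from any density that is positive on the superadditive games, or on the market games, has no stable set with positive probability.

## 6 Constant Sum Partition Form Games

In a partition form game, the worth $w^{\mathcal P}_C$ of a coalition $C$ depends on the partition $\mathcal P$ that contains it. As in [15], call the game *constant sum* if $\sum_{C\in\mathcal P}w_C^{\mathcal P}$ is the same for all $\mathcal P$. Under pessimistic anticipation, imputations and blocking are those of the game
$$\underline w(C):=\min_{\mathcal P\ni C}w_C^{\mathcal P}.$$

The constant sum game of [15] has an empty core under general blocking, and one may hope to use stable sets in such models instead. They too can fail robustly (proof in Appendix D).

**Corollary 7.** *For every $n\ge1042$, the linear space of $n$-player constant sum partition form games contains a non-empty open set of games that have no stable set under pessimistic anticipation.*

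## 7 Summary

We showed that the non-existence of stable sets is not confined to finely tuned games. It occurs on open sets of market games, of superadditive games with empty cores, and of constant sum partition form games. The construction first restricts blocking to four coalitions, and then enforces this restriction inside an ordinary game.

### Future directions

We made no attempt to minimise the number of players, and the radius of our open sets comes from a compactness argument. It would be interesting to find the least $n$ for which non-existence is robust.

Our results do not address games with five to nine players. They also do not address games that are constant sum in the classical sense, i.e., $w(S)+w(N\setminus S)=w(N)$ for all $S$. This condition is stronger than what the pessimistic games of Corollary 7 satisfy.

## Appendix A: Proofs for Section 3

**Proof of Lemma 1:** Let $u\notin R$, so that $\tau(u)<1$ and $z_j\le0.99$ for all $j$. Set $d:=(1-\tau(u))/2\in(0,1/2]$ and
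$$u':=u+(d/50,\ d/50,\ d/50,\ d,\ d).$$
The $z$-coordinates of $u'$ are at most 1, and $\tau(u')=1$. Hence $u'\in Q^+$ and $\sigma_G(u')=b_G$. Each $g_{j,s}$ increases by $2d-d>0$, and each $h_s$ increases by $7d-6d>0$. ∎

**Proof of Lemma 2:** On $I_j$ we have $6z_j\ge5.94$, and therefore

$$2z_{j+1}+8z_{j+2}+7\tau\le0.36.\tag{5}$$

*Part (i).* On $I_j$, inequality (5) gives $q_{j,s}\ge-1.36$, and clearly $r_{j,s}\ge4z_j\ge3.96$.

On $I_{j+1}$, we have $q_{j,s}\le-2z_{j+1}\le-1.98$. There, (5) reads $2z_{j+2}+8z_j+7\tau\le0.36$, so
$$r_{j,s}\le3+(4z_j+5z_{j+2}+8t_s)\le3+2.5\times0.36=3.9 .$$

*Part (ii).* On $I_j$, inequality (5) gives $\tau<1$, so $\sigma_G<b_G$. Also $F_{j+1}\ge8z_j\ge7.92$. Finally,
$$F_{j-1}=2z_j+(8z_{j+1}+6z_{j+2}+7\tau)\le2+4\times0.36<6.3 .$$

*Part (iii).* There are three cases.

*Case 1: $T=G$.* From $g_{j,s}(u)\ge100$ for both $s$, we get $z_j=1$ and $t_1=t_2=0$. Then $h_s(u)\ge-100$ forces $u=a^j$. Thus (a) holds.

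In the remaining cases $T=E_i$ and $F_i(u)\le6.3$, so $\tau<1$. Since $u\in R$, some $z$-coordinate exceeds $0.99$. It is not $z_{i+2}$, because $F_i\ge8z_{i+2}$. If it is $z_i$, then $u\in I_i$ and (b) holds. So assume that $z_{i+1}>0.99$.

*Case 2: $T=E_j$.* Here $q_{j,s}(u)\ge q_{j,s}(a^j)=-1$ gives $2z_{j+1}\le1$, which contradicts the assumption.

*Case 3: $T=E_{j-1}$.* Here $z_j>0.99$, and $q_{j-1,s}(u)\ge q_{j-1,s}(a^j)=-2$ gives
$$z_{j+1}+z_{j+2}+t_s\le2-2z_j<0.02\qquad(s=1,2).$$
Therefore
$$F_j(u)\le6+7\sum_{s}(z_{j+1}+z_{j+2}+t_s)<6.28,$$
and (a) holds. ∎

**Proof of Theorem 3:** Suppose $V$ is stable. It contains the unblocked set $Q^+$, so $V\subseteq R$ by Lemma 1. Each $a^j$ is either in $V$ or blocked by a member of $V$. By (1) and Lemma 2(iii), $V$ meets $I_{j-1}\cup I_j$ for every $j$.

Hence $V$ meets at least two of the three sets, and any two of them have the form $I_i,I_{i+1}$. By Lemma 2(i) and the definition of $I_i$, every point of $I_i$ blocks every point of $I_{i+1}$ via $E_i$. This is a contradiction. ∎

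## Appendix B: Proof of Lemma 4

No player's form involves both $t_1$ and $t_2$. So for any player $p$, we may prescribe the coordinates that occur in $\ell_p$, set the others to 1, and obtain a point of $Q^+$. We use this in the first three cases. The coalitions appearing in those cases are not among the four candidates.

*Case 1: $x_p+x_{\bar p}<\|\ell_p\|$ for some $p$.* Choose $c\in\pi(Q^+)$ with $x_p<c_p<\|\ell_p\|-x_{\bar p}$. Then $S=\{p,\bar p\}$ works, since $c(S)=\|\ell_p\|=\nu(S)$.

If Case 1 does not apply, then $x(M)\le\Lambda$ implies that $x_p+x_{\bar p}=\|\ell_p\|$ for all $p$. We assume this from now on.

*Case 2: two players $p,p'$ have the same form $u_i$, and $x_p<x_{p'}$.* Here $u_i$ denotes one of the five coordinate functions. Choose $u'\in Q^+$ with $x_p<u'_i<x_{p'}$, and let $c=\pi(u')$. Then $c_p>x_p$ and $c_{\bar p'}=1-u_i'>x_{\bar p'}$. So $S=\{p,\bar p'\}$ works, since $c(S)=1=\nu(S)$.

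If Case 2 does not apply either, then the common payoffs of the copies define an outcome $u\in Q$. The vectors $x$ and $\pi(u)$ agree on all the copies and their partners.

*Case 3: $x\ne\pi(u)$.* Both vectors have the same total on each complementary pair, so $x_p<\pi_p(u)$ for some player $p$. Write $\ell_p=\sum_i m_iu_i$. For $m_i\ne0$, define $\mu_i(u):=u_i$ if $m_i>0$, and $\mu_i(u):=1-u_i$ if $m_i<0$. Then $\pi_p=\sum_{i:m_i\ne0}|m_i|\mu_i$.

Let $J:=\{i:m_i\ne0,\ \mu_i(u)>0\}$, which is non-empty because $\pi_p(u)>x_p\ge0$. Let $S$ consist of $p$ and, for each $i\in J$, exactly $|m_i|$ players with form $-\operatorname{sgn}(m_i)u_i$. This is possible since $|m_i|\le100$. Each such player has payoff function $1-\mu_i$. Hence, for any outcome $u'$,
$$\pi(u')(S)=\sum_{i\in J}|m_i|+\sum_{i\notin J,\ m_i\ne0}|m_i|\mu_i(u'),$$
and so $\nu(S)=\sum_{i\in J}|m_i|$.

Choose $\delta>0$ with $(1-\delta)\pi_p(u)>x_p$. Choose $u'\in Q^+$ with $\mu_i(u')=(1-\delta)\mu_i(u)$ whenever $m_i\ne0$. Then $c=\pi(u')$ satisfies $c(S)=\nu(S)$, and it exceeds $x$ at every member of $S$.

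*Case 4: $x=\pi(u)$.* By hypothesis, $u\notin R$. The claim follows from Lemma 1 and (2), with $S=G$. ∎

## Appendix C: Proof of Theorem 5

Suppose, to the contrary, that there are $\eta_k\downarrow0$ and games $w_k\in\mathcal W(\eta_k)$ with stable sets $V_k$. Write $\varepsilon_k:=\eta_k^2$. We pass to subsequences without changing notation, and all statements are meant for sufficiently large $k$.

Imputations of $w_k$ have coordinates at least $-\varepsilon_k$. They are therefore uniformly bounded, and any limit $y$ satisfies $y\ge0$ and $y(N)=\Lambda$.

**Step 1: The players in $\Omega$.** *Let $x$ be an imputation of $w_k$ with $x_\omega=3\varepsilon_k$ for all $\omega\in\Omega$, and let $y$ block $x$. Then at least one of the following holds:*

- (A) *$y$ blocks $x$ via a subset of $M$;*
- (B) *$y_p>x_p$ for all $p\in M$, and $y(M)-x(M)\le4\varepsilon_k$.*

Let $y$ block $x$ via $T$. We know that $T\ne N$. If $T\subseteq M$, then (A) holds. If $T=N\setminus\{\omega\}$ with $\omega\in\Omega$, then the total gain of $T$ equals $x_\omega-y_\omega\le4\varepsilon_k$, and (B) holds.

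In the remaining case, $T$ meets $\Omega$ and (4) applies to it. Hence
$$y(T\cap M)\le w_k(T)-3\varepsilon_k\le\bar\nu(T\cap M)-2\varepsilon_k .$$
This implies that $T\cap M\ne\emptyset$ and $y(T\cap M)\le w_k(T\cap M)$. So (A) holds.

**Step 2: Limits of the stable sets.** *If $y^k\in V_k$ and $y^k\to y$, then the restriction of $y$ to $M$ lies in $\pi(R)$.*

Suppose not. By Lemma 4, there exist $c\in\pi(Q^+)$ and a non-empty $S\subseteq M$ with $c>y$ on $S$ and $c(S)\le\bar\nu(S)$. For this $c$, take $S$ to be inclusion-minimal with these two properties. By (3),
$$c(S)=\bar\nu(S),\qquad c(T)>\bar\nu(T)\quad\text{for all }\emptyset\ne T\subsetneq S .$$
The set $S$ is not a singleton, since $c_p>y_p\ge0$ on $S$. It is not $M$ either, since $c(T)=\nu(T)\le\bar\nu(T)$ for every complementary pair $T$.

Define
$$c^k_i:=\begin{cases}c_i+\alpha_k& i\in S,\\ c_i+\beta_k& i\in M\setminus S,\\ 3\varepsilon_k& i\in\Omega,\end{cases}$$
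where $\alpha_k$ and $\beta_k$ are determined by $c^k(S)=w_k(S)-4\varepsilon_k$ and $c^k(N)=w_k(N)$. By (4),
$$-5\varepsilon_k\le|S|\,\alpha_k\le0,\qquad|M\setminus S|\,\beta_k\ge\eta_k-(1+3|\Omega|)\varepsilon_k .$$
In particular, $\beta_k/\varepsilon_k\to\infty$. We claim that

$$c^k(T)>w_k(T)\quad\text{for all non-empty } T\subseteq M\text{ with } T\ne S.\tag{6}$$

If $T\subsetneq S$, this follows from $c(T)>\bar\nu(T)$. Otherwise $T$ contains a player outside $S$, and (3) gives $c^k(T)\ge\bar\nu(T)+\beta_k-5\varepsilon_k>w_k(T)$.

By (6), and since $3\varepsilon_k>w_k(\{\omega\})$, the vector $c^k$ is an imputation of $w_k$. So there exists $d^k\in V_k$ that equals $c^k$ or blocks it. We show that

$$d^k\ge c^k\text{ on } S,\qquad d^k(S)\le w_k(S).\tag{7}$$

This is clear if $d^k=c^k$. Otherwise we apply Step 1. In case (A), the blocking coalition must be $S$, by (6). In case (B), we have $d^k(S)\le c^k(S)+4\varepsilon_k=w_k(S)$. Thus (7) holds in all cases.

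Finally, $c^k\to c$ on $S$, so $c^k>y^k$ on $S$. By (7), $d^k$ blocks $y^k$. This contradicts the stability of $V_k$.

**Step 3: The three sets.** *Fix $j$. Along a subsequence, there exist $i\in\{j-1,j\}$, $u\in I_i$ and $y^k\in V_k$ such that*

$$y^k\to\pi(u)\text{ on } M,\qquad y^k(E_i)\le w_k(E_i).\tag{8}$$

Define $x^k:=\pi(a^j)+\gamma_k$ on $M$ and $x^k:=3\varepsilon_k$ on $\Omega$, where the constant $\gamma_k$ is chosen so that $x^k(N)=w_k(N)$. Then $\gamma_k\to0$ and $\gamma_k/\varepsilon_k\to\infty$. In particular, $x^k$ is an imputation.

Choose $y^k\in V_k$ that equals $x^k$ or blocks it. By Step 2, we may assume that $y^k\to\pi(u)$ on $M$, with $u\in R$.

We first record a sufficient condition:

$$\text{if } u\in I_j\text{ and } F_j(u)<6.3,\text{ then (8) holds with } i=j.\tag{9}$$

Indeed, in that case $\lim y^k(E_j)<\nu(E_j)\le\bar\nu(E_j)=\lim w_k(E_j)$.

If $y^k=x^k$, or if case (B) of Step 1 occurs, for infinitely many $k$, then $u=a^j$ and (9) applies. So we may assume that $y^k$ blocks $x^k$ via a fixed $S\subseteq M$.

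Write $\bar\nu(S)=\sum_{T\in\mathcal B}\lambda_T\nu(T)$ as in **F.1**, with all $\lambda_T>0$. Let $e_k(T):=y^k(T)-\nu(T)$. Then

$$\sum_{T\in\mathcal B}\lambda_Te_k(T)=y^k(S)-\bar\nu(S)\le\varepsilon_k .\tag{10}$$

Let $\mathcal C:=\{G,E_{j-1},E_j\}$. Since $y^k>x^k$ on $S$, relations (1) and (2) give

$$e_k(T)>\gamma_k\quad\text{for all } T\in\mathcal B\setminus\mathcal C.\tag{11}$$

Further, if $T\in\mathcal B\cap\mathcal C$ and $\lim e_k(T)\le0$, then $u$ weakly blocks $a^j$ via $T$.

We claim that, along a subsequence, some $T\in\mathcal B\cap\mathcal C$ satisfies

$$\lim e_k(T)\le0\qquad\text{and}\qquad y^k(T)\le w_k(T).\tag{12}$$

*Case 1: $|\mathcal B|=1$.* Then $\mathcal B=\{S\}$ and $\lambda_S=1$. By (10) and (11), $S\in\mathcal C$ and $\lim e_k(S)\le0$. Also $y^k(S)\le w_k(S)$, because $y^k$ blocks via $S$.

*Case 2: some $T\in\mathcal B$ has $e_k(T)\le-\varepsilon_k$ infinitely often.* By (11), $T\in\mathcal C$. Along that subsequence, $y^k(T)\le\nu(T)-\varepsilon_k\le w_k(T)$.

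*Case 3: $|\mathcal B|\ge2$, and $e_k(T)>-\varepsilon_k$ for all $T\in\mathcal B$ and all large $k$.* By (10), we have $e_k(T)=O(\varepsilon_k)$ for every $T\in\mathcal B$. So $\mathcal B\subseteq\mathcal C$ by (11), and $\sigma_T(u)=b_T$ for every $T\in\mathcal B$. Lemma 2(iii) places $u$ in $I_{j-1}\cup I_j$. Lemma 2(ii) then gives $|\mathcal B|\le1$, so this case cannot occur.

This proves (12). Now apply Lemma 2(iii) to $u$ and $T$. Alternative (a) gives (8) through (9). Alternative (b) gives (8) directly from (12).

**Step 4: The contradiction.** Apply Step 3 to $j=1,2,3$ in turn. The three resulting indices cannot all be equal, so two of them are $i$ and $i+1$ for some $i$.

We thus have $y^k,\hat y^k\in V_k$ that converge on $M$ to points of $\pi(I_i)$ and $\pi(I_{i+1})$ respectively, with $y^k(E_i)\le w_k(E_i)$. By Lemma 2(i), $y^k>\hat y^k$ on $E_i$ for large $k$. So $y^k$ blocks $\hat y^k$, contradicting the stability of $V_k$. ∎

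## Appendix D: Rest of the Proofs

**Proof of Theorem 6:** Fix $\eta<1$ for which Theorem 5 holds. Set $\varepsilon:=\eta^2$ and $\theta:=\varepsilon/(4n^2)$. Let $\mathcal D$ be the open set of games $f$ on $N$ with
$$\big|f(S)-\theta|S|^2\big|<\theta/2\quad\text{for all non-empty } S .$$
The second differences in **F.2** equal $2\theta$ for the game $\theta|S|^2$. Hence every $f\in\mathcal D$ is convex, and so is totally balanced. Also, $0\le f(S)<\varepsilon/2$ for all $S$.

*Part (i).* Let $w_1(S):=\bar\nu(S\cap M)$ for $S\ne N$, and let $w_1(N):=\Lambda+\eta$. This game is totally balanced: extend the core points of the subgames of $\bar\nu$ by zeros, and in the case of $N$ give the extra $\eta$ to any player. Thus $\mathcal O_1:=w_1+\mathcal D$ consists of totally balanced games, and $\mathcal O_1\subseteq\mathcal W(\eta)$.

*Part (ii).* Fix distinct $\omega,\omega'\in\Omega$. Let $w_2(S):=\Lambda+\eta$ if $S$ is one of $N$, $N\setminus\{\omega\}$ and $N\setminus\{\omega'\}$. For all other $S$, let
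$$w_2(S):=\bar\nu(S\cap M)+\tfrac{\varepsilon}{2}\,\mathbf 1_{\{\omega,\omega'\}\subseteq S}.$$

The displayed formula, taken over all $S$, defines a superadditive game whose values are at most $\Lambda+\varepsilon/2\le\Lambda+\eta$. Moreover, $w_2(\{\omega\})=w_2(\{\omega'\})=0$. It follows that $w_2$ is superadditive. Thus $\mathcal O_2:=w_2+\mathcal D$ consists of superadditive games, and $\mathcal O_2\subseteq\mathcal W(\eta)$.

Suppose $x$ lies in the core of some $w\in\mathcal O_2$. Then
$$x_\omega\le w(N)-w(N\setminus\{\omega\})<2n\theta,$$
and the same bound holds for $x_{\omega'}$. Hence $x_\omega+x_{\omega'}<\varepsilon/n$. But $w(\{\omega,\omega'\})\ge\varepsilon/2$, a contradiction. So the core is empty.

By Theorem 5, no game in $\mathcal O_1\cup\mathcal O_2$ has a stable set. ∎

**Proof of Corollary 7:** The map from a partition form game to its pessimistic game is continuous, and $\mathcal O_1$ is open. It therefore suffices to show that a given $w\in\mathcal O_1$ is the pessimistic game of some constant sum partition form game.

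Number the players $1,\dots,n$. For each partition $\mathcal P$, give every $C\in\mathcal P$ the amount $w(C)$. The remainder $w(N)-\sum_{C\in\mathcal P}w(C)$ is non-negative by superadditivity. Give it to one smallest coalition of $\mathcal P$, breaking ties as follows:

- in the partition into singletons, choose $\{1\}$;
- in any other partition, choose the smallest-sized coalition that contains the highest-numbered player among such coalitions.

The resulting game is constant sum, and $w_C^{\mathcal P}\ge w(C)$ for all $C\in\mathcal P$. Each $C$ attains equality in some partition. If $|C|\ge2$, take $C$ together with singletons. If $C=\{i\}$ with $i\ne1$, take the partition into singletons. If $C=\{1\}$, take $\{\{1\},\{n\},\{2,\dots,n-1\}\}$. Hence the pessimistic game equals $w$. ∎
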